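\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\D}{\mathscr{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rell}{R_{\mathrm{ell}}}
\newcommand{\Rhyp}{R_{\mathrm{hyp}}}
\newcommand{\Iin}{I_{\mathrm{int}}}
\newcommand{\Ibd}{I_{\mathrm{bd}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Minimax Rates for\\ Imperfect Physics-Informed Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Sobolev regression function solves a partial differential equation (PDE) up to a small residual.
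Doum\`eche recently found the minimax rates of this problem for elliptic equations with constant coefficients and, up to logarithms, for hyperbolic ones.
That proof treats the two types separately, through regularity theory, energy estimates and a Whitney decomposition of the domain.
We give a short proof that handles both types together and needs none of these tools.
The upper bounds come from one pointwise inequality, obtained by cutting off at the distance to the boundary and taking a Fourier transform.
It bounds the effective dimension of the physics-informed kernel by two explicit integrals of the principal symbol, whatever the type of the operator.
The type-dependent lower bounds come from one family of exponentials and Parseval's identity on two boxes.
We recover the rates with the same estimator, tuning, assumptions and logarithmic factors, and the argument also covers strictly hyperbolic operators of any order up to the dimension.
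\end{abstract}

\section{Introduction}
\paragraph{Physics-informed regression.}
A function $f^\star$ on a domain $\Omega\subset\R^d$ is observed with noise at $n$ random points.
Two things are known about it: $\|f^\star\|_{H^s(\Omega)}\leq\rho$, and $\|\D f^\star\|_{L^2(\Omega)}\leq\delta$ for a differential operator $\D$ of order $r$.
\citet{doumeche2026minimax} determined what the second piece of information is worth.
It does not improve the Sobolev rate if $\delta$ exceeds a threshold $\delta_n$.
As $\delta$ decreases from $\delta_n$ to zero, the rate moves from that of dimension $d$ to that of dimension $d-1$, along a curve that depends on whether $\D$ is elliptic or hyperbolic.

The difficult step is to bound the effective dimension of the estimator.
The residual is controlled on $\Omega$ only and no boundary values are given, so the Fourier basis does not diagonalize the problem.
The original proof counts eigenvalues by constructing approximation spaces on cubes and gluing them along a Whitney decomposition.
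On each cube it uses moment projections and Bramble--Hilbert estimates, followed by interior regularity in the elliptic case, and by a normal form, a Cauchy problem and energy estimates on cones in the hyperbolic case.

We do not count eigenvalues or construct approximation spaces.
The effective dimension is at most a constant times the integral over $x\in\Omega$ of the largest value of $|f(x)|^2$ among functions of unit penalized norm.
To bound that value, we multiply $f$ by a cutoff supported in the largest ball of $\Omega$ centered at $x$, and apply Fourier inversion.
The type of the equation matters only at the end, when two integrals are evaluated.

\paragraph{Contributions.}
\begin{itemize}
\item \textbf{Effective dimension} (Theorem~\ref{thm:symbol}, Corollary~\ref{cor:count}).
A single pointwise estimate, Lemma~\ref{lem:point}, gives a bound for every operator with constant real coefficients.
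It replaces the constructions of \citet[Appendix~B]{doumeche2026minimax}.
\item \textbf{Lower bounds} (Lemma~\ref{lem:exp}).
One family of exponentials serves for exact elliptic, exact hyperbolic and approximate hyperbolic solutions.
Its frequencies are adapted to a cube inside $\Omega$, so Parseval's identity replaces the estimates for separated frequencies, and no normal form is needed.
\item \textbf{Minimax rates} (Theorems~\ref{thm:elliptic} and~\ref{thm:hyperbolic}).
These two lemmas yield Theorem~4.1, Proposition~4.2 and Theorem~4.3 of \citet{doumeche2026minimax} in full.
The hyperbolic rates, known for $r\leq2$, follow for all $r\leq d$.
\end{itemize}

\paragraph{Related work.}
The rates and the tuning are due to \citet{doumeche2026minimax}, whose proof is the only earlier one we know of; we use no result of that paper.
We keep its statistical outline, namely Assouad's lemma, bump functions for the universal lower bound, and an oracle inequality proved by the exchangeability and concavity argument of \citet{mourtada2022}.
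We shorten this last step with the leave-one-out identity of \citet{craven1979}.
The estimator and its analysis through the effective dimension go back to \citet{doumeche2024,doumeche2026fast}; \citet{brogatmotte2026} study sampled differential constraints under a capacity assumption.

Our tools have classical origins.
The variational formula for leverage scores is the regularized Christoffel function of \citet{pauwels2018}, who compute its asymptotics at a fixed point for translation-invariant kernels.
Bounding a kernel on the diagonal in terms of the distance to the boundary, and then integrating, is a standard method in elliptic spectral asymptotics \citep{agmon1968,miyazaki2009}.
Writing a commutator in divergence form is also standard, and appears in the interior estimate of \citet{doumeche2026minimax}.
That paper already tests against exponential solutions, which \citet{harkonen2023} use to build Gaussian process priors.
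The bound on hyperbolic roots in Lemma~\ref{lem:exp} is the classical condition of \citet{garding1951}.

\section{Physics-informed machine learning setting}
\paragraph{Regression model.}
The data $(X_i,Y_i)_{i\leq n}$ are independent and distributed as $(X,f^\star(X)+\varepsilon)$.
Here $X$ lies in a bounded Lipschitz domain $\Omega\subseteq[-L,L]^d$, with $d\geq2$.
Fix $\sigma>0$.
Upper bounds are proved under (U), and lower bounds under (G):
\begin{itemize}
\item[(U)] $X$ has a density at most $\kappa$, $\EE(\varepsilon\mid X)=0$ and $\EE(\varepsilon^2\mid X)\leq\sigma^2$;
\item[(G)] $X$ is uniform on $\Omega$, and $\varepsilon$ is an independent centered Gaussian of variance $\sigma^2$.
\end{itemize}

\paragraph{Physical model and smoothness.}
Outside Theorem~\ref{thm:universal}, $\D=P(\partial)$ for a real polynomial $P(z)=\sum_{|\alpha|\leq r}a_\alpha z^\alpha$ of degree $r\geq1$, whose homogeneous part of degree $r$ is denoted by $P_r$.
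For real $s\geq r$, let $H^s(\Omega)$ be the Sobolev space, with the Slobodeckij norm when $s$ is not an integer.
Given $\rho>0$ and $\delta\geq0$, the target belongs to
\[
\F(\rho,\delta)=\{f:\Omega\to\R\ :\ \|f\|_{H^s(\Omega)}\leq\rho,\ \|\D f\|_{L^2(\Omega)}\leq\delta\}.
\]

\paragraph{Minimax risk.}
The worst-case risk of an estimator $\hat f$ is $\sup_{f^\star\in\F(\rho,\delta)}\EE\|\hat f-f^\star\|^2_{L^2(\PP_X)}$, and $\M_n(\rho,\delta)$ is its infimum over $\hat f$.
We express all rates through
\begin{gather*}
\nu=\frac{\sigma^2}{n\rho^2},\qquad
\delta_n=\rho\,\nu^{(s-r)/(2s+d)},\qquad
R_j=\nu^{2s/(2s+j)}\quad(j=d-1,d),\\
\Rell(\delta)=\nu^{2r/(2r+d)}(\delta/\rho)^{2d/(2r+d)},\qquad
\Rhyp(\delta)=(\nu\delta/\rho)^{2s/(3s+d-r)}.
\end{gather*}
Thus $\rho^2R_j$ is the Sobolev rate in dimension $j$.
Both $\Rell$ and $\Rhyp$ increase with $\delta$ and equal $R_d$ at $\delta=\delta_n$.
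If $\nu\leq1$, then $\nu\leq R_{d-1}\leq R_d\leq1$.

\paragraph{Physics-informed kernel estimator.}
Let $m\geq1$ be an integer, and index vectors by the $k\in\Z^d$ with $\|k\|_\infty\leq m$.
Put $\phi(x)=(e^{-i\pi\langle k,x\rangle/(2L)})_k$, $f_\theta=\phi^\ast\theta$ and $S=\mathrm{diag}((1+|k|^{2s})^{1/2})$.
For $\lambda>0$ and $\mu\geq0$, define the Hermitian matrix $B\succ0$ and the estimator $\hat f_n=f_{\hat\theta}$ by
\begin{equation}
\theta^\ast B\theta=\lambda\|S\theta\|_2^2+\mu\|\D f_\theta\|^2_{L^2(\Omega)},\qquad
\hat\theta=\mathop{\mathrm{argmin}}_\theta\ \frac1n\sum_{i=1}^n|f_\theta(X_i)-Y_i|^2+\theta^\ast B\theta.
\label{eq:estimator}
\end{equation}
We call $m$ \emph{admissible} if $m\geq\max\{\lambda^{-1/(2s)},(\mu/\lambda)^{1/(2s-2r)}\}$.
With $\Sigma=\EE[\phi(X)\phi(X)^\ast]$, the effective dimension is $\N(\lambda,\mu)=\tr((\Sigma+B)^{-1}\Sigma)$.

\paragraph{Constants.}
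Positive constants $c,C$, including those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $d,s,\Omega,\D$ and, in upper bounds, on $L,\kappa$.
In Theorem~\ref{thm:universal}, they depend on $\D$ only through $r$ and $A$.

\section{A universal lower bound}
The residual term of the elliptic lower bound comes from the following result, which is Theorem~3.1 of \citet{doumeche2026minimax}.
We include its short proof by bump functions for completeness.

\begin{theorem}[Universal lower bound]
\label{thm:universal}
Assume (G) and $s\geq r$.
Let $\D$ be a possibly nonlinear operator with $\|\D f\|_{L^2(\Omega)}\leq A\|f\|_{H^r(\Omega)}$ whenever $f\in H^s(\Omega)$ and $\max_{|\alpha|\leq r}\|\partial^\alpha f\|_\infty\leq1$.
Suppose that $\nu\leq1$, that $n\delta^2\geq\sigma^2$, and that either $\D$ is linear or $\delta_n\leq1$.
Then
\[
\M_n(\rho,\delta)\geq c\rho^2\min\{R_d,\Rell(\delta)\}.
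\]
\end{theorem}

For $s>r$, the condition $\delta_n\leq1$ reads $n\geq\sigma^2\rho^{(d+2r)/(s-r)}$.

\section{Minimax rates over common PDE classes}

\subsection{Constant-coefficient elliptic equations}
The operator $\D$ is \emph{elliptic} if $P_r$ has no zero in $\R^d\setminus\{0\}$.
The domain has a \emph{flat face} if, after a rigid motion, $(-a,0)^d\subseteq\Omega\subseteq\{x_1<0\}$ for some $a>0$.

\begin{theorem}[Elliptic equations]
\label{thm:elliptic}
Let $\D$ be elliptic, $s\geq r$, $\nu\leq1$ and $\delta\geq0$.

\textbf{Lower bound:} Under (G), on a domain with a flat face,
\[
\M_n(\rho,\delta)\geq c\rho^2\big(R_{d-1}+\min\{R_d,\Rell(\delta)\}\big).
\]

\textbf{Upper bound:} Suppose that (U) holds, $s>r>d/2$ and $R_{d-1}\geq1/n$.
For every admissible $m$, the worst-case risk of $\hat f_n$ is at most
\begin{itemize}
\item[(a)] $C\rho^2(R_{d-1}+\Rell(\delta))$ if $\delta\leq\delta_n$ and
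\[
\lambda=\max\{R_{d-1},\Rell(\delta)\},\qquad\mu=\min\{\lambda^{r(d-1)/(sd)},\lambda\rho^2/\delta^2\};
\]
\item[(b)] $C\rho^2R_d$ if $\lambda=R_d$ and $\mu=0$, whatever the value of $\delta$.
\end{itemize}
\end{theorem}

Here and below, $\lambda\rho^2/\delta^2$ is infinite for $\delta=0$.
Using (a) below $\delta_n$ and (b) above it matches the lower bound up to a constant.

\subsection{Constant-coefficient hyperbolic equations}
The operator $\D$ is \emph{strictly hyperbolic} if, in suitable orthonormal coordinates, $P_r(1,0)\neq0$ and the polynomial $P_r(\cdot,\eta)$ has $r$ distinct real roots for each $\eta\in\R^{d-1}\setminus\{0\}$.
This includes all operators called hyperbolic by \citet{doumeche2026minimax}.
Indeed, if $P_1(\xi)=\langle b,\xi\rangle$, take the first axis along $b$.
If $\pm P_2$ has signature $(1,d-1)$, its eigenvectors give coordinates in which it equals $b_1\xi_1^2-\sum_{j\geq2}b_j\xi_j^2$ with all $b_j>0$.

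\begin{theorem}[Hyperbolic equations]
\label{thm:hyperbolic}
Let $\D$ be strictly hyperbolic of order $r\leq d$, $s\geq r$, $\nu\leq1$ and $\delta\geq0$.

\textbf{Lower bound:} Under (G),
\[
\M_n(\rho,\delta)\geq c\rho^2\big(R_{d-1}+\min\{R_d,\Rhyp(\delta)\}\big).
\]

\textbf{Upper bound:} Suppose that (U) holds, $s>\max(r,d-r)$ and $R_{d-1}\geq1/n$.
Put $\ell=\log(2+1/\nu)$ if $r=d$ and $\ell=1$ if $r<d$.
For every admissible $m$, the worst-case risk of $\hat f_n$ is at most
\begin{itemize}
\item[(a)] $C\rho^2(R_{d-1}\log(2+1/\nu)+\Rhyp(\ell\delta))$ if $\ell\delta\leq\delta_n$ and
\[
\lambda=\max\{R_{d-1},\Rhyp(\ell\delta)\},\qquad\mu=\min\{\lambda^{(r-1)/s},\lambda\rho^2/\delta^2\};
\]
\item[(b)] $C\rho^2R_d$ if $\lambda=R_d$ and $\mu=0$, whatever the value of $\delta$.
\end{itemize}
\end{theorem}

\subsection{The effective dimension of the physics-informed kernel}
Both upper bounds rest on the next inequality, which makes no assumption on the type of $\D$.

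\begin{theorem}[Symbol bound]
\label{thm:symbol}
Assume (U), $s\geq r$ and $s>d/2$, and put $q(\xi)=|P_r(\xi)|/|\xi|^{r-1}$.
For all $\lambda\in(0,1]$, $\mu>0$ and $m\geq1$, we have $\N(\lambda,\mu)\leq C(\lambda^{-(d-1)/(2s)}+\Iin+\Ibd)$, where
\[
\Iin=\int_{\R^d}\frac{d\xi}{1+\lambda|\xi|^{2s}+\mu P_r(\xi)^2},\qquad
\Ibd=\int_{\R^d}\frac{d\xi}{(1+\lambda|\xi|^{2s})(1+q(\xi))}.
\]
\end{theorem}

The interior term $\Iin$ is what a Fourier computation suggests in the absence of a boundary.
The boundary term $\Ibd$ arises because our estimate controls the frequency $\xi$ through the PDE only at distance more than $1/q(\xi)$ from $\partial\Omega$.
Evaluating the integrals gives Theorem~4.5 of \citet{doumeche2026minimax}.

\begin{cor}[Effective dimension]
\label{cor:count}
Assume (U), and let $\lambda\in(0,1]$, $\mu>0$ and $m\geq1$.
\begin{itemize}
\item[(i)] For $s>d/2$, $\N(\lambda,0)\lesssim\lambda^{-d/(2s)}$.
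\item[(ii)] For $\D$ strictly hyperbolic of order $r\leq d$ and $s>\max(r,d-r)$,
\[
\N(\lambda,\mu)\lesssim\lambda^{-(d-1)/(2s)}\log(2+1/\lambda)+\ell_\lambda\,\lambda^{-(d-r)/(2s)}\mu^{-1/2},
\]
where $\ell_\lambda=\log(2+1/\lambda)$ if $r=d$ and $\ell_\lambda=1$ if $r<d$.
\item[(iii)] For $\D$ elliptic and $s\geq r>d/2$, $\N(\lambda,\mu)\lesssim\lambda^{-(d-1)/(2s)}+\mu^{-d/(2r)}$.
\end{itemize}
\end{cor}

\section{Conclusion}
The elliptic and hyperbolic rates follow from elementary properties of the polynomial $P$: the size of $P_r$ on the unit sphere for the upper bounds, and the position of one root for the lower bounds.
The assumptions $d<2r$ and $s>d-r$ appear as convergence conditions in the estimates of $\Iin$.
We have not removed the hyperbolic logarithms or the flat-face assumption, and we have not revisited the results of \citet{doumeche2026minimax} on source terms, adaptation and computation.

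\appendix

\section{Lower bounds}

\subsection{Notation and Fourier setting}
\label{app:tools}
We write $\widehat F(\xi)=\int F(x)e^{-i\langle\xi,x\rangle}dx$, and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ or $\ell^p$.
We quote two facts about a bounded Lipschitz domain.
First, a single linear extension operator $E$ is bounded from $H^j(\Omega)$ to $H^j(\R^d)$ for all integers $j\geq0$ \citep[Chapter~VI, Theorem~5]{stein1970}.
Second, for $0<\tau<1$, $H^{j+\tau}(\Omega)$ is the real interpolation space $[H^j(\Omega),H^{j+1}(\Omega)]_{\tau,2}$ \citep[Theorem~14.2.3]{brenner2008}.
Hence, for each real $t\geq0$,
\begin{equation}
\|f\|_{H^t(\Omega)}\asymp\|(1+|\xi|)^t\widehat{Ef}\|_2,
\label{eq:extension}
\end{equation}
and H\"older's inequality gives, with $j=\lceil s\rceil$,
\begin{equation}
\|f\|_{H^s(\Omega)}\lesssim\|f\|_{L^2(\Omega)}^{1-s/j}\|f\|_{H^j(\Omega)}^{s/j}.
\label{eq:interp}
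\end{equation}
Extend the notation $f_\theta$ and $S\theta$ to sequences indexed by $\Z^d$.
Then
\begin{equation}
\|f_\theta\|_{H^t(\Omega)}\lesssim\|((1+|k|)^t\theta_k)_k\|_2,
\label{eq:periodic}
\end{equation}
and each $f\in H^s(\Omega)$ equals some $f_\theta$ with $\|S\theta\|_2\lesssim\|f\|_{H^s(\Omega)}$.
For the latter, take the Fourier series of $\chi Ef$, where $\chi\in C_c^\infty((-2L,2L)^d)$ equals one on $\Omega$.
Both bounds follow from Parseval's identity at integer orders and from interpolation at the others.

\subsection{Assouad's lemma}
We assume (G) in the rest of this appendix.

\begin{lem}[Orthonormal testing families]
\label{lem:assouad}
Let $\psi_1,\ldots,\psi_M$ be real and orthonormal in $L^2(\PP_X)$, and let $0<t\leq\sigma/\sqrt n$.
If $f_\omega=t\sum_j\omega_j\psi_j$ belongs to $\F(\rho,\delta)$ for all $\omega\in\{0,1\}^M$, then $\M_n(\rho,\delta)\geq Mt^2/16$.
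\end{lem}
\begin{proof}
The sample laws at adjacent vertices have Kullback--Leibler divergence $nt^2/(2\sigma^2)\leq1/2$.
Assouad's lemma \citep[Theorem~2.12]{tsybakov2009} says that, if these divergences are at most $\alpha$, every estimator of $\omega$ has expected Hamming error at least $\frac M2(1-\sqrt{\alpha/2})$ at some vertex.
Here this is $M/4$.
Given $\hat f$, let $f_{\hat\omega}$ be a nearest vertex.
Then $t^2\,\mathrm{Ham}(\hat\omega,\omega)\leq4\|\hat f-f_\omega\|^2_{L^2(\PP_X)}$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}
\begin{proof}
Let $K=\min\{\nu^{-1/(2s+d)},(n\delta^2/\sigma^2)^{1/(2r+d)}\}\geq1$.
Divide a fixed cube of $\Omega$ into $M=\lceil K\rceil^d$ equal cubes, and place in each a rescaled copy $\psi_j$ of a fixed smooth bump, normalized in $L^2(\PP_X)$.
Take $t=c\sigma/\sqrt n$.
As the supports are disjoint, $\|\partial^\alpha f_\omega\|_\infty\lesssim tK^{|\alpha|+d/2}$ for $|\alpha|\leq\lceil s\rceil$.
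By~\eqref{eq:interp} and the choice of $K$,
\[
\|f_\omega\|_{H^s(\Omega)}\lesssim tK^{s+d/2}\leq c\rho,\qquad
\max_{|\alpha|\leq r}\|\partial^\alpha f_\omega\|_\infty\lesssim tK^{r+d/2}\leq c\min\{\delta,\delta_n\}.
\]
For small $c$, we therefore have $\|\D f_\omega\|_{L^2(\Omega)}\leq A\|f_\omega\|_{H^r(\Omega)}$, directly if $\delta_n\leq1$ and by homogeneity if $\D$ is linear.
Decreasing $c$ puts every $f_\omega$ in $\F(\rho,\delta)$.
Lemma~\ref{lem:assouad} gives $\M_n(\rho,\delta)\gtrsim\rho^2\nu K^d=\rho^2\min\{R_d,\Rell(\delta)\}$.
\end{proof}

\subsection{One testing family for elliptic and hyperbolic operators}
\begin{lem}[Exponentials]
\label{lem:exp}
Let $K\geq1$ and $0\leq J\leq K$ be real.
Suppose that either
\begin{itemize}
\item[(E)] $\D$ is elliptic, $\Omega$ has a flat face and $J=0$; or
\item[(H)] $\D$ is strictly hyperbolic.
\end{itemize}
Then there is a space of real functions on $\Omega$, of finite dimension $M\geq\max(1,J)K^{d-1}$, on which
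\[
\|f\|_{H^s(\Omega)}\lesssim K^s\|f\|_{L^2(\Omega)},\qquad
\|\D f\|_{L^2(\Omega)}\lesssim JK^{r-1}\|f\|_{L^2(\Omega)}.
\]
\end{lem}
\begin{proof}
Rigid motions change Sobolev norms by bounded factors, so we may use the coordinates $x=(x_1,x')$ from the definition of a flat face, or of strict hyperbolicity.
Then $P_r(1,0)\neq0$.
After a translation in case (H), there are $a>0$ and an integer $N$ with
\begin{equation}
(-a,0)^d\subseteq\Omega\subseteq I\times(-Na,Na)^{d-1},
\label{eq:boxes}
\end{equation}
where $I=(-Na,0)$ in case (E) and $I=(-Na,Na)$ in case (H).

\emph{Roots.}
Let $k'\in\Z^{d-1}\setminus\{0\}$ and $\eta=2\pi k'/a$, so that $|\eta|\gtrsim1$.
The polynomial $z\mapsto P(z,i\eta)$ has leading coefficient $P_r(1,0)$, and its coefficient of $z^{r-j}$ is $O(|\eta|^j)$.
All its roots are therefore $O(|\eta|)$.
We claim that some root $z_{k'}$ satisfies
\[
\re z_{k'}\geq-C\quad\text{in case (E)},\qquad|\re z_{k'}|\leq C\quad\text{in case (H)}.
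\]
The coefficient of $z^{r-1}$ is an affine function of $i\eta$ with real coefficients.
So the real parts of the roots have a sum independent of $\eta$, which settles (E).
In case (H), any root $z$ satisfies
\[
|P_r(1,0)|\prod_{j=1}^r|z-i\tau_j|=|P_r(z,i\eta)|=|(P_r-P)(z,i\eta)|\lesssim|\eta|^{r-1},
\]
where the $\tau_j$ are the real roots of $P_r(\cdot,\eta)$.
By homogeneity and compactness, they are at least $c|\eta|$ apart.
All factors except the smallest are thus at least $c|\eta|/2$.
The smallest is then $O(1)$, and it bounds $|\re z|$.
This proves the claim.
Since $P$ is real, we can choose $z_{-k'}=\overline{z_{k'}}$.

\emph{Parseval's identity.}
For $k=(k_1,k')\in\Z^d$ with $|k_1|\leq J$ and $0<\|k'\|_\infty\leq K$, put $\zeta_k=(z_{k'},0)+2\pi ik/a$.
Let $f(x)=\sum_kv_ke^{\zeta_k\cdot x}$ with $v_k\in\mathbb C$.
Write either box of~\eqref{eq:boxes} as $I_1\times Q$.
Its sides are multiples of $a$, so orthogonality in $x'$ gives
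\[
\int_{I_1\times Q}|f|^2=|Q|\sum_{k'}\int_{I_1}e^{2x_1\re z_{k'}}\Big|\sum_{k_1}v_ke^{2\pi ik_1x_1/a}\Big|^2dx_1.
\]
In case (H), the exponential weight is $\asymp1$, so this is $\asymp\sum_k|v_k|^2$ for both boxes.
In case (E), only $k_1=0$ occurs, and the weight has comparable integrals over $(-a,0)$ and $(-Na,0)$, because a shift by $-a$ multiplies it by at most $e^{2Ca}$.
In both cases, \eqref{eq:boxes} yields weights $b_k>0$ such that
\begin{equation}
\|f\|^2_{L^2(\Omega)}\asymp\sum_kb_k|v_k|^2\qquad\text{for all }v.
\label{eq:riesz}
\end{equation}

\emph{Conclusion.}
We have $|\zeta_k|\lesssim K$ and $P(\zeta_{(0,k')})=0$, so the mean value inequality gives $|P(\zeta_k)|\lesssim JK^{r-1}$.
The operators $\partial^\alpha$ and $\D$ multiply $v_k$ by $\zeta_k^\alpha$ and $P(\zeta_k)$, respectively.
The two inequalities of the lemma now follow from~\eqref{eq:riesz} and~\eqref{eq:interp}.
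As $\zeta_{-k}=\overline{\zeta_k}$, the functions with $v_{-k}=\overline{v_k}$ are real.
By~\eqref{eq:riesz}, they form a real space of dimension $(2\lfloor J\rfloor+1)((2\lfloor K\rfloor+1)^{d-1}-1)\geq\max(1,J)K^{d-1}$.
\end{proof}

\subsection{Proof of the lower bounds of Theorems~\ref{thm:elliptic} and~\ref{thm:hyperbolic}}
\begin{proof}
Suppose that the parameters of Lemma~\ref{lem:exp} satisfy
\begin{equation}
\nu\max(1,J)K^{2s+d-1}\geq1,\qquad JK^{r-1-s}\leq\delta/\rho.
\label{eq:JK}
\end{equation}
Apply Lemma~\ref{lem:assouad} to an orthonormal basis of its space, with $t=c\rho K^{-s}/\sqrt M$ and $c$ small.
The first condition gives $t\leq\sigma/\sqrt n$.
Since $\|f_\omega\|_{L^2(\PP_X)}\leq c\rho K^{-s}$, Lemma~\ref{lem:exp} and the second condition give $f_\omega\in\F(\rho,\delta)$.
Hence $\M_n(\rho,\delta)\gtrsim\rho^2K^{-2s}$.

The choice $J=0$, $K^{-2s}=R_{d-1}$ satisfies~\eqref{eq:JK} and gives the first term of both lower bounds.
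It remains to obtain the second term, for $\delta>0$.

In the elliptic case, Theorem~\ref{thm:universal} gives it if $n\delta^2\geq\sigma^2$.
Otherwise $\Rell(\delta)\leq\nu\leq R_{d-1}$, and the first term suffices.

In the hyperbolic case, take $K^{-2s}=\min\{R_d,\Rhyp(\delta)\}$ and $J=1/(\nu K^{2s+d-1})$.
The first condition in~\eqref{eq:JK} is clear, and the second is equivalent to $K^{-2s}\leq\Rhyp(\delta)$.
Finally, $K^{-2s}\leq R_d$ gives $K\geq1$ and $J\leq K$.
\end{proof}

\section{Effective-dimension bounds}
In this appendix, $s>d/2$, $\lambda\in(0,1]$, and
\[
K=\lambda^{-1/(2s)},\qquad w(\xi)=(1+|\xi|/K)^s,\qquad h(x)=\mathrm{dist}(x,\partial\Omega).
\]
Note that $w^2\asymp1+\lambda|\xi|^{2s}$ and that $h\leq L$ on $\Omega$.

\subsection{Reduction to point values}
For $A\succeq0$, let
\begin{equation}
T(A)=\tr((A+B)^{-1}A)=(2m+1)^d-\tr(B^{1/2}(A+B)^{-1}B^{1/2}).
\label{eq:T}
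\end{equation}
Matrix inversion is decreasing and convex on positive definite matrices, so $T$ is increasing and concave.
With $G=\int_\Omega\phi\phi^\ast$, assumption (U) gives $\Sigma\preceq\kappa G$.
Therefore
\begin{equation}
\N(\lambda,\mu)\leq T(\kappa G)=\kappa\int_\Omega\phi^\ast(\kappa G+B)^{-1}\phi
=\kappa\int_\Omega\ \sup_{\theta^\ast(\kappa G+B)\theta\leq1}|f_\theta(x)|^2\,dx.
\label{eq:leverage}
\end{equation}
By~\eqref{eq:periodic}, every $f=f_\theta$ in this supremum satisfies
\begin{equation}
\|f\|^2_{L^2(\Omega)}+\lambda\|f\|^2_{H^s(\Omega)}+\mu\|\D f\|^2_{L^2(\Omega)}\lesssim1.
\label{eq:energy}
\end{equation}

\subsection{A pointwise estimate}
\begin{lem}[Point values]
\label{lem:point}
Let $f$ be smooth on $\Omega$ and satisfy~\eqref{eq:energy}, and let $x\in\Omega$.
Then $|f(x)|^2\lesssim K^d$.
If moreover $\mu>0$ and $h(x)\geq1/K$, then
\begin{equation}
|f(x)|^2\lesssim\int_{\R^d}\frac{d\xi}{w^2+\mu P_r^2}+\int_{\R^d}\frac{d\xi}{w^2\,(1+h(x)q)^2}.
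\label{eq:point}
\end{equation}
\end{lem}
\begin{proof}
Let $F=Ef$.
By~\eqref{eq:extension} at orders $0$ and $s$, $\|w\widehat F\|_2\lesssim1$.
Fourier inversion and the Cauchy--Schwarz inequality give $|f(x)|^2\lesssim\int w^{-2}\lesssim K^d$.

\emph{Cutoff.}
Now let $h=h(x)\geq1/K$.
Fix a smooth $\chi$, compactly supported in the open unit ball, with $\chi(0)=1$.
For $|\beta|\leq r$, put $\chi_\beta(y)=(\partial^\beta\chi)((y-x)/h)$ and $u_\beta=\chi_\beta F$.
These functions are supported in $\Omega$, and $u_0(x)=f(x)$.
Since $w(\xi+\eta)\leq w(\xi)w(\eta)$, Young's convolution inequality gives
\[
\|w\widehat{u_\beta}\|_2\leq\|w\widehat{\chi_\beta}\|_1\|w\widehat F\|_2
\lesssim\int\Big(1+\frac{|\xi|}{Kh}\Big)^s|\widehat{\partial^\beta\chi}(\xi)|\,d\xi\lesssim1.
\]
Together with~\eqref{eq:energy}, this shows that
\[
g=\sqrt\mu\,|\widehat{\chi_0\D f}|+w\sum_{|\beta|\leq r}|\widehat{u_\beta}|
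\qquad\text{satisfies}\qquad\|g\|_2\lesssim1.
\]

\emph{Using the equation.}
The transposed Leibniz rule reads $\chi_0\partial^\alpha f=\sum_{\beta\leq\alpha}\binom\alpha\beta(-h)^{-|\beta|}\partial^{\alpha-\beta}u_\beta$.
Hence
\[
\widehat{\chi_0\D f}=\sum_{|\alpha|\leq r}\sum_{\beta\leq\alpha}a_\alpha\binom\alpha\beta(-h)^{-|\beta|}(i\xi)^{\alpha-\beta}\,\widehat{u_\beta}.
\]
The terms with $|\alpha|=r$ and $\beta=0$ add up to $i^rP_r\widehat{u_0}$.
All others have $|\alpha-\beta|\leq r-1$.
For $h|\xi|\geq1$, their coefficients are at most a constant times $h^{-|\alpha|}(h|\xi|)^{r-1}\lesssim|\xi|^{r-1}/h$, because $h\leq L$.
Thus
\[
|P_r\widehat{u_0}|\lesssim g\Big(\frac1{\sqrt\mu}+\frac{|\xi|^{r-1}}{hw}\Big).
\]
This also holds for $h|\xi|<1$, since $|\widehat{u_0}|\leq g/w$ everywhere and $|P_r|\lesssim|\xi|^r\leq|\xi|^{r-1}/h$ there.

\emph{Inversion.}
Combining the two bounds on $\widehat{u_0}$, we obtain almost everywhere
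\[
|\widehat{u_0}|\lesssim g\min\Big\{\frac1w,\ \frac1{\sqrt\mu\,|P_r|}+\frac1{whq}\Big\}
\lesssim g\Big(\frac1{w+\sqrt\mu\,|P_r|}+\frac1{w(1+hq)}\Big).
\]
Now $|f(x)|\leq\|\widehat{u_0}\|_1$ and the Cauchy--Schwarz inequality give~\eqref{eq:point}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symbol} and Corollary~\ref{cor:count}}
We use the following observation on $\Omega$ and on the unit sphere.
If a function $v$ takes values in $[0,b]$ and $\{v\leq\tau\}$ has measure at most $C\tau$ for every $\tau>0$, then
\begin{equation}
\int\varphi(v)\leq C\int_0^b\varphi(\tau)\,d\tau\qquad\text{for every nonincreasing }\varphi\geq0.
\label{eq:layer}
\end{equation}
Indeed, this holds for indicators of intervals starting at $0$, and $\varphi$ is a mixture of these.

\begin{proof}[Proof of Theorem~\ref{thm:symbol}]
As $\partial\Omega$ is a finite union of Lipschitz graphs, $|\{x\in\Omega:h(x)\leq\tau\}|\lesssim\tau$.
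Insert Lemma~\ref{lem:point} in~\eqref{eq:leverage}.
The layer $\{h<1/K\}$ contributes at most $CK^{d-1}$.
On the rest of $\Omega$, the first term of~\eqref{eq:point} contributes at most $C\Iin$.
The second contributes at most $C\Ibd$ by Fubini's theorem, since~\eqref{eq:layer} gives
\[
\int_\Omega\frac{dx}{(1+h(x)q)^2}\lesssim\int_0^L\frac{d\tau}{(1+\tau q)^2}=\frac L{1+Lq}\lesssim\frac1{1+q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
In all three cases $s>d/2$.
Part (i) follows from~\eqref{eq:leverage} and the bound $|f(x)|^2\lesssim K^d$.

\emph{(ii) Hyperbolic operators.}
Let $\omega=(\omega_1,\omega')$ be a zero of $P_r$ on the unit sphere.
Then $\omega'\neq0$ and $\omega_1$ is a simple root of $P_r(\cdot,\omega')$, so $\nabla P_r(\omega)\neq0$.
By Euler's identity, this gradient is tangent to the sphere.
Thus $P_r$ can serve as a local coordinate on the sphere near each of its zeros, and by compactness $\{|P_r|\leq\tau\}$ has surface measure at most $C\tau$.
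Pass to polar coordinates $\xi=t\omega$, and apply~\eqref{eq:layer} to $v=|P_r(\omega)|$, with $b=\max v$.
This gives
\begin{align*}
\Ibd&\lesssim\int_0^\infty\frac{t^{d-1}}{(1+t/K)^{2s}}\int_0^b\frac{d\tau}{1+t\tau}\,dt
=\int_0^\infty\frac{t^{d-2}\log(1+bt)}{(1+t/K)^{2s}}\,dt\lesssim K^{d-1}\log(2+K),\\
\Iin&\lesssim1+\int_1^\infty\!\!\int_0^\infty\frac{t^{d-1}\,d\tau\,dt}{(1+t/K)^{2s}+\mu t^{2r}\tau^2}
=1+\frac\pi{2\sqrt\mu}\int_1^\infty\frac{t^{d-r-1}}{(1+t/K)^s}\,dt.
\end{align*}
The last integral is at most $CK^{d-r}$ if $0<d-r<s$, and at most $\log K+1/s$ if $r=d$.
Theorem~\ref{thm:symbol} now gives (ii).

\emph{(iii) Elliptic operators.}
Here $|P_r|\asymp|\xi|^r$ and $q\asymp|\xi|$.
Since $2\leq d<2r\leq2s$, the following integrals converge, and scaling gives
\[
\Iin\lesssim\int_{\R^d}\frac{d\xi}{1+\mu|\xi|^{2r}}=C\mu^{-d/(2r)},\qquad
\Ibd\lesssim\int_{\R^d}\frac{d\xi}{w^2|\xi|}=CK^{d-1}.\qedhere
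\]
\end{proof}

\section{Upper bounds}

\subsection{Upper bound for given parameters}
\begin{lem}[Risk bound]
\label{lem:upper}
Assume (U) and $s>\max(r,d/2)$.
For $\lambda\in[1/n,1]$, $\mu\geq0$ and admissible $m$, the worst-case risk of $\hat f_n$ is at most $C(\lambda\rho^2+\mu\delta^2+\sigma^2\N(\lambda,\mu)/n)$.
\end{lem}
\begin{proof}
Draw one more observation.
Let $\Phi$ have rows $\phi_i^\ast=\phi(X_i)^\ast$ for $i\leq n+1$, and put $y=(f^\star(X_i))_{i\leq n+1}$ and $\Pi=\Phi(\Phi^\ast\Phi+nB)^{-1}\Phi^\ast$.
For any response vector $z$, $\Pi z$ is the value of $\Phi\theta$ at the minimizer of $\|\Phi\theta-z\|_2^2+n\theta^\ast B\theta$.

Let $\hat y_i$ be the prediction at $X_i$ of the estimator~\eqref{eq:estimator} trained on the other $n$ observations.
The risk at $f^\star$ equals $\EE|\hat y_i-y_i|^2$ for each $i$.
Adding the term $|f_\theta(X_i)-\hat y_i|^2$ to the criterion of that estimator does not move its minimizer.
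Hence $\hat y_i=\Pi_{ii}\hat y_i+\sum_{j\neq i}\Pi_{ij}Y_j$, that is,
\[
(1-\Pi_{ii})(\hat y_i-y_i)=(\Pi y-y)_i+\sum_{j\neq i}\Pi_{ij}\varepsilon_j.
\]
Since $nB\succeq S^2$, we have $\Pi_{ii}\leq\phi_i^\ast(\phi_i\phi_i^\ast+S^2)^{-1}\phi_i=b/(1+b)$, where $b=\tr(S^{-2})\lesssim1$ because $s>d/2$.
So $1-\Pi_{ii}\geq c$.
Take squared moduli, sum over $i$, and use (U) and $0\preceq\Pi^2\preceq\Pi$ to get
\[
(n+1)\,\EE\|\hat f_n-f^\star\|^2_{L^2(\PP_X)}\lesssim\EE\|\Pi y-y\|_2^2+\sigma^2\,\EE\tr\Pi.
\]
For any fixed $\theta$, $\|\Pi y-y\|_2^2\leq\|\Phi\theta-y\|_2^2+n\theta^\ast B\theta$.
The function $T$ of~\eqref{eq:T} is increasing, concave and zero at $0$, so $\EE\tr\Pi=\EE\,T(\Phi^\ast\Phi/n)\leq T(2\Sigma)\leq2\N(\lambda,\mu)$.
Therefore
\[
\EE\|\hat f_n-f^\star\|^2_{L^2(\PP_X)}\lesssim\|f_\theta-f^\star\|^2_{L^2(\Omega)}+\theta^\ast B\theta+\frac{\sigma^2}n\N(\lambda,\mu).
\]
Choose for $\theta$ the truncation of the Fourier series of $f^\star$ given in Appendix~\ref{app:tools}.
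Then $\|S\theta\|_2\lesssim\rho$, and~\eqref{eq:periodic} gives $\|f_\theta-f^\star\|_{H^t(\Omega)}\lesssim\rho m^{t-s}$ for $t\in\{0,r\}$.
The first two terms are thus at most $C(\rho^2m^{-2s}+\lambda\rho^2+\mu\delta^2+\mu\rho^2m^{2r-2s})$, which is at most $C(\lambda\rho^2+\mu\delta^2)$ for admissible $m$.
\end{proof}

\subsection{Proof of the upper bounds of Theorems~\ref{thm:elliptic} and~\ref{thm:hyperbolic}}
\begin{proof}
In every case $s>\max(r,d/2)$ and $\max(1/n,\nu)\leq R_{d-1}\leq\lambda\leq R_d\leq1$, so Lemma~\ref{lem:upper} applies.
Note that $\nu R_j^{-j/(2s)}=R_j$.
With $j=d$ and Corollary~\ref{cor:count}(i), this proves (b).

For (a), define
\[
\begin{array}{lllll}
\text{elliptic:}&R=\Rell(\delta),&\Lambda=1,&V=\mu^{-d/(2r)},&p=\frac{2r+d}{2r};\\[4pt]
\text{hyperbolic:}&R=\Rhyp(\ell\delta),&\Lambda=\log(2+1/\nu),&V=\ell\lambda^{-(d-r)/(2s)}\mu^{-1/2},&p=\frac{3s+d-r}{2s}.
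\end{array}
\]
We have $\mu\delta^2\leq\lambda\rho^2$ and $\nu\lambda^{-(d-1)/(2s)}\leq R_{d-1}$.
By Lemma~\ref{lem:upper} and Corollary~\ref{cor:count}, the worst-case risk is at most $C\rho^2(\lambda+\Lambda R_{d-1}+\nu V)$.
If $\mu$ is the first entry of the minimum defining it, then $V\leq\Lambda\lambda^{-(d-1)/(2s)}$, so $\nu V\leq\Lambda R_{d-1}$.
If $\mu=\lambda\rho^2/\delta^2$, then $\nu V=\lambda(R/\lambda)^p\leq\lambda$.
Since $\lambda\leq R_{d-1}+R$, the worst-case risk is at most $C\rho^2(\Lambda R_{d-1}+R)$, which is (a) in both theorems.
\end{proof}

\end{document}
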